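# Stability and Positive Energy of Non-BPS Walls at Arbitrary Gravitational Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract**

The non-BPS multi-wall solutions of four-dimensional $\mathcal N=1$ supergravity with a periodic superpotential are shown to minimize the energy in the full nonlinear bosonic theory on the orbifold. This holds for every gravitational coupling, radius and number of walls, and all their scalar fluctuations are massive. The proof rests on general results for two-brane backgrounds with any number of scalar fields. We count the tachyons exactly, and show that a positive scalar spectrum is equivalent to the existence of a function obeying strict Hamilton–Jacobi inequalities near the background. In four dimensions such a function implies a positive energy theorem. For the supergravity model we find one in closed form on the entire field space. We also bound the radion mass from both sides and correct its large-radius behavior.

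## 1 Introduction

A warped brane-world [1] needs a mechanism that fixes the size of the extra dimension, usually a bulk scalar with potentials on the branes [2, 3]. The winding of the field that forms the walls can serve the same purpose. Eto, Maru, Sakai and Sakata constructed non-BPS multi-wall solutions of this kind in four-dimensional $\mathcal N=1$ supergravity [4]. Eto, Maru and Sakai [5] found no tachyon in their linearized spectrum and estimated the radion mass. Their argument for the imaginary part of the scalar requires $\varepsilon\equiv\kappa^2\Lambda^2/g^2\le1$, where $\Lambda^{-1}$ is the wall width and $g$ the scalar coupling. For $\varepsilon>1$ that field has a negative mass squared in the vacua. Finite deformations were not considered.

More is now known about linear stability. For one scalar, Lesgourgues and Sorbo [7], following Tanaka and Montes [6], obtained necessary and sufficient conditions, which Olechowski extended to many branes [8]. These cover the real part of the scalar of Ref. [5]. For several scalars, Aybat and George [9] gave a sufficient condition which assumes that a superpotential is given. A nodal theorem was applied to smooth multi-field walls in Ref. [10], and upper bounds on the radion mass in one-field models were obtained in Ref. [11].

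Nonlinear results go back to Witten's spinor argument [12] and its extension to potentials derived from a superpotential [13]. It has been applied to domain walls without boundaries [14] and to supersymmetric two-brane backgrounds [15]. For AdS vacua it suffices that the superpotential bounds the potential from below [16, 17]. All these arguments start from a suitable superpotential. The true superpotential cannot serve for a non-BPS wall, and with several fields a substitute need not exist.

In this paper we determine when a substitute exists and use it to go beyond linear order. We call it a calibration; it is defined in Sec. 3.3. For two-brane backgrounds with any number of canonical scalars and arbitrary potentials we obtain three results.

* **(A)** The number of tachyons equals the index of a one-dimensional Jacobi form that contains no metric fluctuation.
* **(B)** If the background traces an embedded curve in field space, all scalar modes have $m^2>0$ if and only if a strict calibration exists near that curve.
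* **(C)** In four dimensions, asymptotically conical initial data have nonnegative energy whenever their scalars take values in the domain of a calibration. No smallness of the metric deformation, gradients or momenta is needed.

Thus linear stability implies a nonlinear energy bound. For the model of Refs. [4, 5] we obtain more.

* **(D)** A calibration exists on the whole field space, for every coupling, radius and number of walls. All scalar modes are massive. The energy is nonnegative for arbitrarily large deformations, and it vanishes only for data that are locally slices of the background.
* **(E)** At large radius $R$, the radion masses of the two backgrounds of Ref. [5] are

$$
m_0^2\simeq 4^{1+\varepsilon}(2+3\varepsilon)^2\Lambda^2e^{-(1+\varepsilon)\pi\Lambda R}\ \ \text{on } S^1/(Z_2\times Z_2),\qquad
m_0^2\asymp\Lambda^2e^{-(1+2\varepsilon)\pi\Lambda R}\ \ \text{on } S^1/Z_2 . \tag{1.1}
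$$

Here $\simeq$ means that the ratio tends to one at fixed $\varepsilon$, and $\asymp$ that it stays between positive constants.

Our results are classical and bosonic, and they assume the orbifold projection. Result (C) is an energy inequality; we do not study long-time evolution.

Sec. 2 describes the backgrounds. Sec. 3 derives (A) and (B). Sec. 4 constructs the global calibration and bounds the radion mass. Sec. 5 proves (C), which completes (D). Appendix A contains an estimate for spinors, and Appendix B the large-radius limit.

## 2 Brief review of walls between two branes

### 2.1 Lagrangian and background equations

Take $n$ real scalars in $D=d+1\ge4$ dimensions,

$$
e^{-1}\mathcal L=\frac{\mathcal R}{2\kappa^2}-\partial_m\phi\cdot\partial^m\phi-V(\phi),\qquad \varepsilon\equiv\frac{2\kappa^2}{d-1},
$$

with spheres having positive curvature. The orbifold fixed points are $y_0=0$ and $y_1=L$. They carry tensions $4\lambda_0(\phi)$ and $-4\lambda_1(\phi)$.

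At $y_i$ the field lies in an affine subspace $\Gamma_i\subset\mathbb R^n$ with tangent space $T_i$. Directions in $T_i$ are even under the reflection. The others are odd, or are fixed by a stiff brane potential. All potentials are smooth. A dot denotes $d/dy$, and primes denote gradients and Hessians in field space.

For $ds^2=e^{2A(y)}\eta_{\mu\nu}dx^\mu dx^\nu+dy^2$ with $A(0)=0$, define $w$ by $\dot A=-\varepsilon w$. The field equations and junction conditions are [3]

$$
\ddot\phi+d\dot A\dot\phi=\tfrac12V',\qquad \dot w=|\dot\phi|^2,\qquad |\dot\phi|^2-d\varepsilon w^2=V, \tag{2.1}
$$

$$
w=\lambda_i,\qquad \dot\phi-\lambda_i'\perp T_i\qquad\text{at }y_i . \tag{2.2}
$$

Differentiating the first equation gives

$$
\dddot\phi+d\dot A\ddot\phi=U\dot\phi,\qquad U\equiv\tfrac12V''+d\varepsilon\,\dot\phi\dot\phi^{T}. \tag{2.3}
$$

### 2.2 Non-BPS solutions

The model of Ref. [4] has $d=3$, one complex scalar, and superpotential $e^{-\kappa^2\phi^2/2}(\Lambda^3/g^2)\sin(g\phi/\Lambda)$. Measure lengths in units of $\Lambda^{-1}$ and $\phi=\phi_R+i\phi_I$ in units of $\Lambda/g$, so that $\varepsilon=\kappa^2\Lambda^2/g^2$. Put

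$$
s=\sin\phi_R,\qquad c=\cos\phi_R,\qquad G=e^{2\varepsilon\phi_I^2}.
$$

The potential is

$$
\begin{aligned}
V&=G\left[\,|\cos\phi-2i\varepsilon\phi_I\sin\phi|^2-3\varepsilon|\sin\phi|^2\right]\\
&=G\left[c^2-3\varepsilon s^2+4\varepsilon^2\phi_I^2s^2+(1-3\varepsilon+4\varepsilon^2\phi_I^2)\sinh^2\phi_I+4\varepsilon\phi_I\sinh\phi_I\cosh\phi_I\right].
\end{aligned}\tag{2.4}
$$

The non-BPS solutions have $\phi_I=0$ and

$$
\dot\phi_R=\frac{dw}{d\phi_R}=\sqrt{c^2+3\varepsilon(w^2-s^2)},\qquad w|_{\phi_R=0}=w_0>0 . \tag{2.5}
$$

The field runs from $\phi_R=0$ to $N\pi/2$, and the $\lambda_i$ are constants given by (2.2). If $\phi_I$ is even, $\Gamma_0$ and $\Gamma_1$ are the lines $\phi_R=0$ and $\phi_R=N\pi/2$. If $\phi_I$ is odd, they are points. We allow either choice. The examples of Ref. [5] are $N=1$ with $L=\pi R/2$, and $N=2$ with $L=\pi R$.

While $w>|s|$, the right side of (2.5) exceeds $|c|$. Hence $w-|s|\ge w_0$, and the solution exists for all $\phi_R\ge0$ with $\dot\phi_R>0$. The length $L=\int d\phi_R/\dot\phi_R$ decreases continuously with $w_0$. It tends to zero as $w_0\to\infty$. It tends to infinity as $w_0\to0$, where the solution approaches the BPS wall $w=s=\tanh y$. There is therefore one background for each $\varepsilon>0$, $L>0$ and integer $N\ge1$.

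## 3 Bosonic fluctuations with several scalar fields

### 3.1 Mode equations

Tensor modes obey $-\partial_y(e^{dA}\dot h)=m^2e^{(d-2)A}h$ with Neumann conditions. They have $m^2\ge0$, and the only zero mode is the graviton.

For scalar modes we use the Newton gauge with the branes at fixed $y$ [6, 7, 9]:

$$
ds^2=e^{2A}(1+2B)\eta_{\mu\nu}dx^\mu dx^\nu+(1-2(d-2)B)dy^2,\qquad \delta\phi=\chi .
$$

The linearized equations are [5, 9]

$$
\begin{aligned}
&\dot B+(d-2)\dot AB=-\varepsilon\dot\phi\cdot\chi,\\
&m^2e^{-2A}B+\ddot B+(3d-2)\dot A\dot B+2(d-2)(d\dot A^2+\ddot A)B=-\varepsilon V'\cdot\chi,\\
&m^2e^{-2A}\chi+\ddot\chi+d\dot A\dot\chi-\tfrac12V''\chi=-2(d-1)\dot B\dot\phi-(d-2)BV'.
\end{aligned}
$$

Set $b=(d-2)B$, $\hat\varepsilon=(d-2)\varepsilon$ and $p=\dot\chi+b\dot\phi$. The last quantity is the variation of the normal derivative of $\phi$. Eliminating $\dot B$ and $V'$ from the second and third equations gives

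$$
\dot b+(d-2)\dot Ab=-\hat\varepsilon\,\dot\phi\cdot\chi, \tag{3.1}
$$

$$
E_b\equiv\dot\phi\cdot p-\ddot\phi\cdot\chi-m^2e^{-2A}b/\hat\varepsilon=0, \tag{3.2}
$$

$$
E_\chi\equiv-\dot p-d\dot Ap+U\chi-b\ddot\phi-m^2e^{-2A}\chi=0. \tag{3.3}
$$

The boundary conditions are

$$
\chi\in T_i,\qquad p-\lambda_i''\chi\perp T_i\qquad\text{at }y_i . \tag{3.4}
$$

The junction condition for the metric then follows from (3.1) and (2.2). A scalar mode is a nonzero solution of (3.1)–(3.4). Eqs. (2.3) and (3.1) alone imply the Bianchi identity

$$
\partial_y(e^{dA}E_b)=-e^{dA}\dot\phi\cdot E_\chi . \tag{3.5}
$$

### 3.2 The number of tachyons

Let $\mathcal H$ be the space of $H^1$ pairs $(\chi,b)$ that obey (3.1) and $\chi(y_i)\in T_i$. Define on it

$$
\mathcal Q=\int_0^L e^{dA}\left(|p|^2+\chi\cdot U\chi-2b\,\ddot\phi\cdot\chi\right)dy-\left[e^{dA}\chi\cdot\lambda_i''\chi\right]_0^L,\qquad
\mathcal N=\int_0^L e^{(d-2)A}\Big(|\chi|^2+\frac{b^2}{\hat\varepsilon}\Big)dy .
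$$

For large $C$, the form $\mathcal Q+C\mathcal N$ is equivalent to the squared $H^1$ norm. Thus $\mathcal Q$ has a discrete spectrum relative to $\mathcal N$. We first show that this is exactly the mass spectrum, although the variations are constrained by (3.1).

An eigenvector with eigenvalue $m^2$ satisfies

$$
\int e^{dA}(\delta\chi\cdot E_\chi+\delta b\,E_b)\,dy+\left[e^{dA}\delta\chi\cdot(p-\lambda_i''\chi)\right]_0^L=0
$$

for all variations in $\mathcal H$. Every mode is therefore an eigenvector.

For the converse, put $\mu(y)=\int_0^ye^{2A}E_b$. The variation $\delta\chi=0$, $\delta b=e^{-(d-2)A}$ gives $\mu(L)=0$. For a general variation, integrate the $\delta b$ term by parts and use (3.1). This gives (3.4) and

$$
e^{dA}E_\chi=-\hat\varepsilon\,\mu\, e^{(d-2)A}\dot\phi .
$$

The equation holds at first weakly, and it implies smoothness. Inserting it in (3.5), we find

$$
\partial_y\big(e^{(d-2)A}\dot\mu\big)=\hat\varepsilon\,e^{(d-2)A}|\dot\phi|^2\mu,\qquad \mu(0)=\mu(L)=0 . \tag{3.6}
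$$

Multiplying by $\mu$ and integrating shows that $\mu=0$. Hence $E_b=E_\chi=0$.

Next we remove the metric fluctuation. Choose $\zeta$ with $\dot\zeta=b$, and put $X=\chi+\zeta\dot\phi$ and $\zeta_i=\zeta(y_i)$. Then $\dot X=p+\zeta\ddot\phi$, and (2.3) gives

$$
|\dot X|^2+X\cdot UX=|p|^2+\chi\cdot U\chi-2b\ddot\phi\cdot\chi+e^{-dA}\partial_y\left[e^{dA}(2\zeta\ddot\phi\cdot\chi+\zeta^2\dot\phi\cdot\ddot\phi)\right].
$$

Consequently $\mathcal Q$ equals the Jacobi form

$$
J[X,\zeta_0,\zeta_1]=\int_0^Le^{dA}\big(|\dot X|^2+X\cdot UX\big)dy-\Big[e^{dA}\big(\chi_i\cdot\lambda_i''\chi_i+2\zeta_i\ddot\phi\cdot\chi_i+\zeta_i^2\dot\phi\cdot\ddot\phi\big)\Big]_0^L, \tag{3.7}
$$

where $\chi_i\equiv X(y_i)-\zeta_i\dot\phi(y_i)$ must lie in $T_i$.

Every such triple $(X,\zeta_0,\zeta_1)$ occurs. Indeed (3.1) becomes

$$
\ddot\zeta+(d-2)\dot A\dot\zeta-\hat\varepsilon|\dot\phi|^2\zeta=-\hat\varepsilon\,\dot\phi\cdot X .
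$$

The operator here is that of (3.6), so there is a unique solution with end values $\zeta_0,\zeta_1$. The only redundancy is the constant in $\zeta$, which corresponds to the triple $(\dot\phi,1,1)$. The min-max principle now gives:

**(A)** *The number of modes with $m^2<0$ is the index of $J$, that is, the largest dimension of a subspace on which $J$ is negative definite. The number of massless scalar modes is the nullity of $J$ minus one.*

The count is especially simple when $T_i=\mathbb R^n$. Put $v_i=\lambda_i''\dot\phi-\ddot\phi$ and $c_i=\dot\phi\cdot v_i$ at $y_i$, and suppose $c_i\ne0$. The boundary expression in (3.7) is then

$$
X\cdot S_iX+c_i\Big(\zeta_i-\frac{v_i\cdot X}{c_i}\Big)^2,\qquad S_i\equiv\lambda_i''-\frac{v_iv_i^T}{c_i},\qquad S_i\dot\phi=\ddot\phi . \tag{3.8}
$$

There is one tachyon if $c_0<0$ and another if $c_1>0$. The rest correspond to the negative eigenvalues of $-\partial_y^2-d\dot A\partial_y+U$ with $\dot X=S_iX$ at $y_i$. For $n=1$, Sturm's theorem says that these eigenvalues are as many as the zeros of $\dot\phi$. This recovers the criterion of Refs. [7, 8].

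### 3.3 Linear stability and calibrations

Let $W$ be a smooth function on an open set $\mathcal O$ containing the background curve. Let $\mathcal O_i\subset\Gamma_i\cap\mathcal O$ be a neighborhood of $\phi(y_i)$ in $\Gamma_i$. We call $W$ a *calibration* if

$$
W=w,\qquad W'=\dot\phi\qquad\text{on the curve}, \tag{3.9}
$$

$$
F\equiv V-|W'|^2+d\varepsilon W^2\ge0\ \text{ on }\mathcal O,\qquad W\le\lambda_0\ \text{ on }\mathcal O_0,\qquad W\ge\lambda_1\ \text{ on }\mathcal O_1 . \tag{3.10}
$$

The first inequality is the weak fake superpotential condition of Ref. [17]. We call $W$ *global* if $\mathcal O=\mathbb R^n$ and $\mathcal O_i=\Gamma_i$. We call it *strict* if $F''$ is positive definite normal to the curve, and the Hessians of $\lambda_0-W$ and $W-\lambda_1$ are positive definite on $T_0$ and $T_1$ at the end points.

For any $W$ obeying (3.9), let $S(y)=W''(\phi(y))$. Differentiation and (2.1) give, on the curve,

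$$
S\dot\phi=\ddot\phi,\qquad F=0,\qquad F'=0,\qquad \tfrac12F''=U-\dot S-S^2-d\dot AS . \tag{3.11}
$$

Completing the square in (3.7), we obtain

$$
J=\int_0^Le^{dA}\Big(|\dot X-SX|^2+\tfrac12X\cdot F''X\Big)dy-\Big[e^{dA}\chi_i\cdot(\lambda_i''-S)\chi_i\Big]_0^L . \tag{3.12}
$$

For a calibration every term is nonnegative, so there is no tachyon.

From now on assume that the curve is embedded: $\dot\phi\neq0$ and there are no self-intersections. If $W$ is strict, $J=0$ forces $X\parallel\dot\phi$, $\dot X=SX$ and $\chi_i=0$. The triple is then a multiple of $(\dot\phi,1,1)$, and all modes have $m^2>0$.

We now prove the converse by adapting Jacobi's construction from the calculus of variations. Suppose all modes have $m^2>0$. By (A), $J$ is positive definite on triples with $\zeta_0=0$. It differs from $\int e^{dA}|\dot X|^2$ by weakly continuous terms, so it is coercive there.

First we free the end points. Extend $\lambda_i''$ to a symmetric matrix on $\mathbb R^n$, drop the conditions $\chi_i\in T_i$, and add $t\sum_ie^{dA(y_i)}|P_i\chi_i|^2$, where $P_i$ projects onto $T_i^\perp$. The result is coercive for large $t$. If it were not, there would be unit vectors whose values are at most $1/t$ as $t\to\infty$. A weak limit would have $P_i\chi_i=0$ and $J\le0$, so it would vanish. The weakly continuous terms would then tend to zero, and so would $\int|\dot X|^2$. This contradicts the normalization.

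Coercivity survives small perturbations. For small $\delta>0$ we can therefore make in (3.7) the replacements

$$
U\to\tilde U=U-\delta P_\perp,\qquad \lambda_0''\to\ell_0=\lambda_0''+tP_0-\delta,\qquad \lambda_1''\to\ell_1=\lambda_1''-tP_1+\delta ,
$$

where $P_\perp$ projects orthogonally to $\dot\phi$. The new form $\tilde J$ is still invariant under shifts by $(\dot\phi,1,1)$. Hence $\tilde J\ge0$ on all triples, with equality only on multiples of that one.

Define $c_i$ and $S_i$ as in (3.8), with $\ell_i$ in place of $\lambda_i''$. Taking $X=0$ shows that $c_0>0>c_1$. It follows that $S_0\le\ell_0$ and $S_1\ge\ell_1$. Minimizing over the $\zeta_i$ gives

$$
\int_0^Le^{dA}\big(|\dot X|^2+X\cdot\tilde UX\big)dy-\big[e^{dA}X\cdot S_iX\big]_0^L\ge0, \tag{3.13}
$$

with equality only for constant multiples of $\dot\phi$.

Let $Y$ be the matrix solution of $\ddot Y+d\dot A\dot Y=\tilde UY$ with $Y(0)=1$ and $\dot Y(0)=S_0$. Suppose $Y(y_*)v=0$ for some $y_*\le L$. The function equal to $Yv$ before $y_*$ and to zero afterwards saturates (3.13). Since $\dot\phi$ has no zero, $v=0$. Thus $Y$ is invertible on $[0,L]$.

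The matrix $S=\dot YY^{-1}$ solves $\dot S+S^2+d\dot AS=\tilde U$, and it is symmetric because $S_0$ is. Since $\dot\phi=Y\dot\phi(0)$, it obeys $S\dot\phi=\ddot\phi$. Inserting $X=Yv$ in (3.13) gives $S(L)\ge S_1$.

Finally, continue $\phi$, $w$ and $S$ slightly beyond the ends. In a thin tube around the curve define

$$
W(\phi(y)+\xi)=w(y)+\tfrac12\,\xi\cdot S(y)\xi,\qquad \xi\perp\dot\phi(y).
$$

This obeys (3.9). Its Hessian on the curve is $S$, because the two agree as forms on $\dot\phi^\perp$ and both map $\dot\phi$ to $\ddot\phi$. By (3.11), $F''=2\delta P_\perp$. Hence $F>0$ off the curve in a thin enough tube.

By (2.2), the restrictions of $\lambda_0-W$ and $W-\lambda_1$ to $\Gamma_0$ and $\Gamma_1$ vanish at the end points together with their gradients. Their Hessians are at least $\delta$. We have shown:

**(B)** *For an embedded background curve, all scalar modes have $m^2>0$ if and only if a strict calibration exists.*

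## 4 Stability of non-BPS multi-walls

### 4.1 A global calibration

Result (B) gives a calibration only in a tube. For the potential (2.4) we can construct a global one.

First extend $w(\phi_R)$ to negative $\phi_R$ by solving

$$
w'=\sigma(\phi_R)\sqrt{c^2+3\varepsilon(w^2-s^2)} .
$$

Here $\sigma$ is smooth, equals $1$ for $\phi_R\ge-\delta$, equals $-1$ for $\phi_R\le-2\delta$, and has $|\sigma|<1$ in between. For small $\delta$ we have $w>|s|$ on $[-2\delta,0]$. The argument of Sec. 2.2, applied in both directions, then gives $w>|s|$ everywhere.

Now define

$$
W=\sqrt{\,w(\phi_R)^2+\big(e^{2\varepsilon\phi_I^2}-1\big)\sin^2\phi_R\,}. \tag{4.1}
$$

This is smooth and obeys (3.9). It equals $w_0=\lambda_0$ on the line $\phi_R=0$, and it is at least $w=\lambda_1$ on the line $\phi_R=N\pi/2$.

The Cauchy–Schwarz inequality and $W^2\ge Gs^2$ give

$$
\Big(\frac{\partial W}{\partial\phi_R}\Big)^2=\frac{[ww'+(G-1)sc]^2}{w^2+(G-1)s^2}\le w'^2+(G-1)c^2,
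$$

$$
\Big(\frac{\partial W}{\partial\phi_I}\Big)^2=\frac{4\varepsilon^2\phi_I^2G^2s^4}{W^2}\le4\varepsilon^2\phi_I^2Gs^2 .
$$

Since $w'^2-3\varepsilon w^2\le c^2-3\varepsilon s^2$, we find

$$
|W'|^2-3\varepsilon W^2\le G\left[c^2-3\varepsilon s^2+4\varepsilon^2\phi_I^2s^2\right].
$$

Subtract this from (2.4) and use $\phi_I\sinh\phi_I\cosh\phi_I\ge\sinh^2\phi_I$. The result is

$$
F\ \ge\ (1+\varepsilon)\,e^{2\varepsilon\phi_I^2}\sinh^2\phi_I\ \ge 0. \tag{4.2}
$$

Thus (4.1) is a global calibration for all $\varepsilon$, $L$ and $N$.

Moreover $F>0$ wherever $|\sigma|<1$. The component of $\{F=0\}$ containing the background is therefore the half-line $\phi_I=0$, $\phi_R\ge-\delta$. This is a continuation of the background curve.

### 4.2 Mass of the inert scalar

The fluctuation $\chi_I$ of $\phi_I$ decouples and has $b=0$. Eqs. (3.12) and (4.2) give $m_I^2\int e^A\chi_I^2\ge(1+\varepsilon)\int e^{3A}\chi_I^2$. Since $A$ decreases,

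$$
m_I^2\ge(1+\varepsilon)\,e^{2A(L)}>0 . \tag{4.3}
$$

This holds for either parity and every coupling, although the bulk mass squared in the vacua, $(1-\varepsilon)(1+2\varepsilon)$, is negative for $\varepsilon>1$.

### 4.3 Mass of the radion

The fluctuation of $\phi_R$ vanishes at both ends. With $u=e^AB$, Eqs. (3.1) and (3.2) become the known Sturm–Liouville problem [6]

$$
-\partial_y\Big(\frac{e^{-A}}{\dot\phi_R^2}\dot u\Big)+\varepsilon e^{-A}u=m^2\rho\,u,\qquad \rho\equiv\frac{e^{-3A}}{\dot\phi_R^2},\qquad \dot u(0)=\dot u(L)=0 .
$$

Eq. (3.3) follows from (3.5). All eigenvalues are positive. At $m^2=0$ the differential equation has the solutions

$$
u_0=e^A+\varepsilon w\int_0^ye^A,\qquad u_1=e^A-\varepsilon w\int_y^Le^A,
$$

whose derivatives are

$$
\dot u_0=\varepsilon\dot\phi_R^2\int_0^ye^A,\qquad \dot u_1=-\varepsilon\dot\phi_R^2\int_y^Le^A . \tag{4.4}
$$

They obey the boundary conditions at $0$ and at $L$, respectively. Their weighted Wronskian is $\varepsilon I$, where $I=\int_0^Le^A$. The Green function is therefore $u_0(y_<)u_1(y_>)/(\varepsilon I)$.

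Its trace with weight $\rho$ equals $\sum_jm_j^{-2}$, which is at least $m_0^{-2}$. Combining this with the Rayleigh quotient of $u=1$, we obtain

$$
\frac{\varepsilon I}{\int_0^L\rho\,u_0u_1\,dy}\ \le\ m_0^2\ \le\ \frac{\varepsilon\int_0^Le^{-A}dy}{\int_0^L\rho\,dy}. \tag{4.5}
$$

The right side is the perturbative estimate used in Refs. [5, 6]. Appendix B evaluates both sides for $L\to\infty$ at fixed $\varepsilon$ and $N$:

**(E)**
$$
m_0^2\simeq4^{1+\varepsilon}(2+3\varepsilon)^2e^{-2(1+\varepsilon)L}\quad(N=1),\qquad m_0^2\asymp e^{-(1+2\varepsilon)L}\quad(N\ge2). \tag{4.6}
$$

This gives (1.1). Ref. [5] quotes $8(1+\frac32\varepsilon)2^\varepsilon e^{-(1+\varepsilon)\pi R}$ for both $N=1$ and $N=2$. The prefactor has to be changed in the first case and the exponent in the second. The integral of $\rho$ is dominated by the region where the solution departs from the BPS wall. For $N=1$, for example, $\dot\phi_R(L)$ is $2+3\varepsilon$ times its BPS value.

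## 5 Positive energy

### 5.1 Initial data and energy

Let $D=4$, and let $W$ be a calibration of any background of Sec. 2.1. In this section the background scalar is written $\bar\phi(y)$.

Initial data consist of a connected oriented three-manifold $M$ with boundary $\Sigma_0\sqcup\Sigma_1$, a metric $g$, an extrinsic curvature $K$, a field $\phi:M\to\mathcal O$, and its derivative $\Pi$ along the timelike unit normal. All are smooth. They obey the constraints

$$
\tfrac12\big(\mathcal R_g+({\rm tr}K)^2-|K|^2\big)=\varepsilon\big(|\Pi|^2+|D\phi|^2+V\big),\qquad D^jK_{ij}-\partial_i{\rm tr}K=2\varepsilon\,\Pi\cdot\partial_i\phi . \tag{5.1}
$$

Let $e_3$ be the unit normal to the boundary, pointing inward on $\Sigma_0$ and outward on $\Sigma_1$. Let $H$ be its tangential divergence, and let $a=1,2$ label tangent directions. Reflection symmetry of the slice and the junction conditions require

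$$
\phi\in\mathcal O_i,\qquad H=-2\varepsilon\lambda_i(\phi),\qquad K_{3a}=0\qquad\text{on }\Sigma_i . \tag{5.2}
$$

A localized source in three spacetime dimensions produces a cone [18]. We therefore assume that outside a compact set $M$ is $\{r>r_0\}\times S^1\times[0,L]$, with reference metric

$$
\bar g=e^{2A(y)}\big(dr^2+f(r)^2d\theta^2\big)+dy^2,\qquad f=\beta r+O(1),\qquad \partial_rf=O(1),\qquad\beta>0 .
$$

For some $q>2$ we require, in an orthonormal frame,

$$
g-\bar g,\quad \bar D(g-\bar g),\quad \phi-\bar\phi,\quad {\rm tr}K=O(r^{-q}),\qquad K=O(r^{1-q}). \tag{5.3}
$$

Spinning cones are included. The compact part is arbitrary, and so is its topology. The energy is the deficit angle divided by the three-dimensional gravitational coupling [18, 19]:

$$
\mathcal E=\frac{2\pi(1-\beta)}{\kappa_3^2},\qquad \frac1{\kappa_3^2}=\frac2{\kappa^2}\int_0^Le^Ady .
$$

We shall prove:

**(C)** *All such data have $\mathcal E\ge0$. Suppose also that the component of $\{F=0\}$ containing the background is an embedded continuation of the background curve on which (3.9) holds, as in Secs. 3.3 and 4.1. Then data with $\mathcal E=0$ are locally those of a spacelike slice of the background.*

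The usual form of Witten's proof does not apply, because a generic cone has no asymptotically constant spinor. As Ashtekar and Varadarajan did in three dimensions [19], we assume $\beta\ge1$ and derive the consequences.

### 5.2 The spinor identity

Take four-component spinors with Hermitian $\gamma_i$, $\gamma_i^2=1$, and anti-Hermitian $\gamma_0$, $\gamma_0^2=-1$. Let $\gamma_5$ be the Hermitian involution that anticommutes with them, and let $\gamma_{ij}=\frac12[\gamma_i,\gamma_j]$. The spacetime connection along $M$ is $\nabla_i=D_i+\frac12K_{ij}\gamma_0\gamma_j$. Following Refs. [13–15], define

$$
\hat\nabla_i=\nabla_i+\tfrac\varepsilon2W\gamma_i,\qquad \mathcal D=\gamma_5\gamma_i\hat\nabla_i,\qquad \Xi=\gamma_i\partial_i\phi-\gamma_0\Pi-W' .
$$

The last operator has one component for each scalar field.

The matrices $\mathcal A_i=\hat\nabla_i-D_i$ are Hermitian and satisfy $\mathcal A_i\gamma_{ij}+\gamma_{ij}\mathcal A_i=0$, summed over $i$. Hence the current $j_i={\rm Re}\langle\psi,\gamma_{ij}\hat\nabla_j\psi\rangle$ has divergence

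$$
D_ij_i=|\mathcal D\psi|^2-|\hat\nabla\psi|^2+{\rm Re}\langle\psi,\gamma_{ij}\hat\nabla_i\hat\nabla_j\psi\rangle .
$$

In the last operator the terms bilinear in $K$ and $W$ cancel, leaving

$$
\begin{aligned}
\gamma_{ij}\hat\nabla_i\hat\nabla_j&=-\tfrac14\big(\mathcal R_g+({\rm tr}K)^2-|K|^2\big)-\tfrac12\gamma_0\gamma_i\big(D^jK_{ij}-\partial_i{\rm tr}K\big)+\varepsilon\gamma_i\partial_iW-\tfrac32\varepsilon^2W^2\\
&=-\tfrac\varepsilon2\big(\Xi^\dagger\cdot\Xi+F\big).
\end{aligned}
$$

The second line uses (5.1).

Impose $\gamma_3\psi=\psi$ on both boundaries. Only terms that commute with $\gamma_3$ then contribute to $j_3$. Using (5.2), we obtain

$$
j_3=\big(\tfrac12H+\varepsilon W\big)|\psi|^2=\varepsilon(W-\lambda_i)|\psi|^2 .
$$

Call $\psi$ a test spinor if it is smooth, has compact support and obeys this boundary condition. With $L^2$ norms, every test spinor satisfies

$$
\|\mathcal D\psi\|^2=\|\hat\nabla\psi\|^2+\frac\varepsilon2\int_M\big(|\Xi\psi|^2+F|\psi|^2\big)+\varepsilon\int_{\Sigma_0}(\lambda_0-W)|\psi|^2+\varepsilon\int_{\Sigma_1}(W-\lambda_1)|\psi|^2 . \tag{5.4}
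$$

By (3.10) every term is nonnegative, including the one from the negative-tension brane.

The operator $\mathcal D$ is formally self-adjoint, with boundary form $\langle\psi,\gamma_5\gamma_3\psi'\rangle$. The condition $\gamma_3\psi=\psi$ is its own adjoint condition. It is elliptic, because $\gamma_3$ anticommutes with the tangential symbol $\gamma_3\gamma_a$. We use the local regularity theorem for such conditions [20]: if $\Psi\in L^2_{\rm loc}$ and $(\Psi,\mathcal D\psi)=0$ for all test spinors, then $\Psi$ is smooth up to the boundary, obeys the boundary condition, and solves $\mathcal D\Psi=0$.

### 5.3 Absence of negative energy

Assume $\beta\ge1$. Use the frame obtained by orthonormalizing $\partial_r,\partial_\theta,\partial_y$ in this order. Spinors are antiperiodic in $\theta$ in this frame, since a large circle bounds a compact surface in $\Sigma_0$. For the reference data,

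$$
\gamma_i\hat\nabla_i=\gamma_3(\partial_y+\dot A)-\tfrac32\dot A+e^{-A}\Big[\gamma_1\Big(\partial_r+\frac{\partial_rf}{2f}\Big)+\frac{\gamma_2}{f}\partial_\theta\Big].
$$

This operator annihilates

$$
e^{A/2}f^{-1/2}\exp\Big(\pm\int^r\frac{dr}{2f}\Big)\exp\Big(\pm\frac\theta2\gamma_1\gamma_2\Big)\psi_0,\qquad \gamma_3\psi_0=\psi_0 , \tag{5.5}
$$

where $\psi_0$ is constant. Cut these spinors off near $r_0$. They span a complex space $\mathcal V$ of dimension four.

Their sizes are $r^{-1/2\pm1/(2\beta)}$, with exponents in $[-1,0]$. The two signs are orthogonal after integration over $\theta$. Every element of $\mathcal V$ is therefore bounded, and no nonzero element lies in $L^2$. For the actual data $\mathcal D$ involves $K$ only through its trace, so (5.3) gives $\mathcal D\psi_\infty=O(r^{-q})$ for $\psi_\infty\in\mathcal V$.

Fix $0<\eta<q-2$, and let $\omega$ be a positive weight equal to $r^{-1-\eta}$ at large $r$. Appendix A proves that all test spinors satisfy

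$$
\|\omega\psi\|\le C\big(\|\mathcal D\psi\|+|P\psi|\big), \tag{5.6}
$$

where $P$ is a linear map into a Hilbert space $\mathcal P$ of dimension at most two.

Since $\omega^{-1}\mathcal D\psi_\infty\in L^2$, the quantity $(\mathcal D\psi_\infty,\psi)$ is a bounded functional of $(\mathcal D\psi,P\psi)\in L^2\oplus\mathcal P$. The Riesz theorem gives $\xi\in L^2$ and $\varrho\in\mathcal P$, linear in $\psi_\infty$, such that

$$
(\mathcal D\psi_\infty,\psi)=(\xi,\mathcal D\psi)+(\varrho,P\psi).
$$

On a subspace of $\mathcal V$ of dimension at least $4-2=2$ we have $\varrho=0$. There $\Psi=\psi_\infty-\xi$ is a smooth solution of $\mathcal D\Psi=0$ that obeys the boundary condition. The map $\psi_\infty\mapsto\Psi$ is injective, because $\mathcal V\cap L^2=0$.

Let $h$ be a cutoff equal to one for $r<r_1$ and to zero for $r>r_1^2$, with $|dh|\le C/(r\log r_1)$. Apply (5.4) to $h\Psi$. The left side is $\int|dh|^2|\Psi|^2$. It tends to zero as $r_1\to\infty$, since $\Psi$ is a bounded spinor plus a square-integrable one. Therefore

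$$
\hat\nabla\Psi=0,\qquad \Xi\Psi=0,\qquad F(\phi)|\Psi|^2=0 . \tag{5.7}
$$

A nonzero $\hat\nabla$-parallel spinor has no zeros. By Eq. (A.1) it obeys $|\partial_r\Psi|\le Cr^{1-q}|\Psi|$ along $\Sigma_0$, and $|\partial_y\Psi|\le C|\Psi|$ throughout the end. Since $r^{1-q}$ is integrable, $|\Psi|$ is bounded below at infinity.

If $\beta>1$, however, $\psi_\infty$ tends to zero. Then $\xi=\psi_\infty-\Psi$ cannot lie in $L^2$. This contradiction proves $\mathcal E\ge0$.

### 5.4 Data of zero energy

If $\beta=1$, two independent spinors satisfy (5.7). Then $F(\phi)=0$ everywhere. Since $M$ is connected, $\phi=\bar\phi(y)$ for a smooth function $y$ on $M$.

The components of $\Xi\Psi=0$ normal to the curve show that $\Pi=\varpi\dot{\bar\phi}$ for some function $\varpi$. The tangential component reads

$$
\gamma(Z)\Psi=\Psi,\qquad Z\equiv Dy-\varpi e_0 ,
$$

where $e_0$ is the timelike normal. Thus $Z$ is a unit spacelike vector, and the two spinors span the $+1$ eigenspace of $\gamma(Z)$.

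Differentiate this relation, using $\nabla_i\Psi=\frac12\dot A\gamma_i\Psi$. It follows that $\gamma(\nabla_iZ)$ and $\dot A\,\gamma(e_i-Z_iZ)$ agree on both spinors, and hence on their images under $\gamma_5$. Therefore

$$
\nabla_iZ=\dot A\,(e_i-Z_iZ).
$$

Consider the metric connection $\nabla_i'v=\nabla_iv-\dot A(\langle Z,v\rangle e_i-v_iZ)$, for which $Z$ is parallel. It acts on spinors as $\nabla_i-\frac14\dot A[\gamma_i,\gamma(Z)]$. The four spinors $e^{-A/2}\Psi$ and $e^{-A/2}\gamma_5\Psi$ are parallel for it, so it is flat.

Choose locally a $\nabla'$-parallel orthonormal frame $t^\mu$ of $Z^\perp$. Then $\nabla_it^\mu=-\dot A\,t_i^\mu Z$. It follows that the one-forms $e^{-A}t_i^\mu$ are closed, and we write them as $dx^\mu$.

The map $(x^\mu,y)$ pulls back the background coframe $(e^Adx^\mu,dy)$ to $(t^\mu,Z)$. The formulas for $\nabla Z$ and $\nabla t^\mu$ are those of the background connection. The map is therefore a local isometric embedding with extrinsic curvature $K$, and it reproduces $\phi$ and $\Pi$. This completes the proof of (C).

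For the calibration (4.1) the domain is the entire field space. Together with Secs. 4.2 and 4.3, this gives:

**(D)** *For every $\varepsilon>0$, $L>0$ and $N\ge1$, all scalar modes of the non-BPS solution (2.5) have $m^2>0$. Every initial data set obeying (5.1)–(5.3) has $\mathcal E\ge0$, with equality only if it is locally a slice of that solution.*

In particular this class contains no zero-energy bubble that could be the end point of a tunneling process. Configurations in which the two fixed planes touch lie outside the class.

## Appendix A

Here we prove (5.6). Put $\psi_-=\frac12(1-\gamma_3)\psi$. For the reference data,

$$
\hat\nabla_3\psi=\partial_y\psi-\tfrac12\dot A\gamma_3\psi,\qquad \hat\nabla_1\psi=e^{-A}\partial_r\psi-\dot A\gamma_1\psi_- .
$$

All connection coefficients are bounded, so any frame derivative of $\psi$ is at most $C(|\hat\nabla\psi|+|\psi|)$. With $\Theta=|\hat\nabla\psi|+r^{1-q}|\psi|$, the conditions (5.3) give for the actual data

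$$
\big|\partial_y\psi-\tfrac12\dot A\gamma_3\psi\big|\le C\Theta,\qquad |\partial_r\psi|\le C(\Theta+|\psi_-|). \tag{A.1}
$$

Since $\psi_-=0$ at $y=0$, the first inequality gives $\int|\psi_-|^2dy\le C\int\Theta^2dy$.

For a test spinor supported in $r>r_2$, the second inequality then gives $\|\partial_r\psi\|\le C\|\Theta\|$. Combine this with $r^{1-q}\le\omega$ and Hardy's inequality

$$
\int r^{-1-2\eta}|\psi|^2dr\le\eta^{-2}\int r^{1-2\eta}|\partial_r\psi|^2dr .
$$

We obtain $\|\omega\psi\|\le Cr_2^{-\eta}\big(\|\hat\nabla\psi\|+\|\omega\psi\|\big)$. For large $r_2$ the last term can be absorbed. A cutoff then gives, for every test spinor,

$$
\|\omega\psi\|\le C\big(\|\hat\nabla\psi\|+\|\psi\|_{L^2(\Omega)}\big),\qquad \Omega=M\setminus\{r>2r_2\}. \tag{A.2}
$$

Let $\mathcal P$ be the space of $\hat\nabla$-parallel spinors on $\Omega$ with $\gamma_3\psi=\psi$ on $\Omega\cap\partial M$. Such a spinor is determined by its value at one point of $\Sigma_0$, so $\dim\mathcal P\le2$. Let $P$ be the $L^2(\Omega)$ projection onto $\mathcal P$. Then

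$$
\|\psi\|_{L^2(\Omega)}\le C\big(\|\hat\nabla\psi\|_{L^2(\Omega)}+|P\psi|\big). \tag{A.3}
$$

Otherwise Rellich's theorem would produce a unit vector of $\mathcal P$ orthogonal to $\mathcal P$. Eqs. (A.2), (A.3) and (5.4) imply (5.6).

## Appendix B

Here we derive (4.6). Constants may depend on $\varepsilon$ and $N$. The limit $L\to\infty$ is the limit $w_0\to0$.

Near $(\phi_R,\dot\phi_R)=(\pi/2,0)$, the last equation of (2.1) determines $w$ smoothly. The background equations become a planar flow with a saddle, whose eigenvalues are $-1$ and $\nu\equiv1+3\varepsilon$. A smooth planar flow is $C^1$-conjugate to its linearization near a saddle [21]. There are thus coordinates $x=(x_s,x_u)$ with $x_s\propto e^{-y}$, $x_u\propto e^{\nu y}$ and

$$
\phi_R-\tfrac\pi2=x_u-x_s+o(|x|),\qquad \dot\phi_R=x_s+\nu x_u+o(|x|),\qquad w=1+O(|x|^2).
$$

On bounded intervals the solution converges to the BPS wall, for which $\dot\phi_R=1/\cosh y$. Hence $x_s=(2+o(1))e^{-y}$. We also have $x_u>0$, because $\phi_R$ increases and reaches $\pi/2$.

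**The case $N=1$.** At $y=L$ we have $x_u\simeq x_s\simeq2e^{-L}$. It follows that $\dot\phi_R\asymp e^{-y}$ on $[0,L]$. Integrating $\dot A=-\varepsilon w$ gives $e^{-A}\simeq(\cosh y)^\varepsilon$ uniformly. At fixed $\tau=L-y$,

$$
\dot\phi_R\simeq2e^{-L}\big(e^{\tau}+\nu e^{-\nu\tau}\big).
$$

Dominated convergence gives $\varepsilon\int e^{-A}dy\simeq e^{-A(L)}$ and

$$
\int_0^L\rho\,dy\simeq\frac{e^{2L-3A(L)}}4\int_0^\infty\frac{e^{-(1+\nu)\tau}\,d\tau}{(1+\nu e^{-(1+\nu)\tau})^2}=\frac{e^{2L-3A(L)}}{4(2+3\varepsilon)^2}.
$$

From (4.4), $u_0\le u_0(L)\simeq\varepsilon I$ and $u_1\le e^{A(L)}+Ce^{-(2+\varepsilon)y}$. Since $\rho\le Ce^{(2+3\varepsilon)y}$,

$$
\frac1{\varepsilon I}\int\rho\,u_0u_1\,dy\le(1+o(1))\,e^{A(L)}\int\rho\,dy+Ce^{2\varepsilon L}.
$$

The last term is smaller than the first by a factor of order $e^{-2L}$. Both sides of (4.5) are therefore asymptotic to $4(2+3\varepsilon)^2e^{2A(L)-2L}$. With $e^{A(L)}\simeq2^\varepsilon e^{-\varepsilon L}$, this is the first formula in (4.6).

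**The case $N\ge2$.** The solution leaves the saddle close to its unstable manifold. On that manifold $w>1$, so (2.5) bounds $\dot\phi_R$ from below once the solution is outside a fixed neighborhood of the saddle. The remaining distance to $\phi_R=N\pi/2$ is covered in a bounded interval of $y$. Hence on $[0,L]$

$$
\dot\phi_R\asymp e^{-y}+e^{\nu(y-L)},\qquad e^{-A}\asymp e^{\varepsilon y},\qquad w\le C .
$$

The weight $\rho$ peaks at $y=\nu L/(1+\nu)$ and falls exponentially on both sides, so $\int\rho\,dy\asymp e^{\nu L}$. The upper bound in (4.5) is then of order $e^{(\varepsilon-\nu)L}=e^{-(1+2\varepsilon)L}$.

From (4.4), $u_0\le C$ and $u_1\le C\big(e^{-\varepsilon L}+e^{-(2+\varepsilon)y}\big)$. Thus $\int\rho\,u_0u_1\,dy\le Ce^{(1+2\varepsilon)L}$. Since $I\asymp1$, the lower bound in (4.5) has the same order.
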